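\documentclass[11pt]{amsproc}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[subsubsection]{Example}
\newtheorem{rmk}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\bJ}{{\boldsymbol J}}
\newcommand{\mO}{{\mathcal O}}
\newcommand{\mM}{{\mathcal M}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fo}{{\mathfrak o}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\fil}{\mathrm{fil}}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}

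\begin{document}
\title{Twisted conjugation invariant functions with values in an arbitrary representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study vector-valued (twisted) conjugation invariant functions on a simply-connected semisimple group, its asymptotic cone and its Vinberg monoid, without assuming a good filtration. We find the largest possible projective dimension of these modules in every characteristic, and in the untwisted case we give a necessary and sufficient condition for all three to be free. We also extend the determinant formula of Xiao and Zhu to all representations and all characteristics.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a simply-connected semisimple group of rank $l$ over an algebraically closed field $k$ of characteristic $p\geq 0$. A finite dimensional representation $V$ of $G$ gives the module
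\[
\bJ(V)=\{f:G\to V\mid f(gxg^{-1})=g\cdot f(x)\}
\]
over the ring $\bJ$ of class functions. Using the asymptotic cone or the Vinberg monoid of $G$ as the source of $f$, one gets modules $\bJ_0(V)$ and $\bJ_+(V)$ over rings $\bJ_0$ and $\bJ_+$. Xiao and Zhu \cite[Theorem 1.0.1]{XZ} proved that all three modules are free when $V$ admits a good filtration. For $\bJ(V)$ this goes back to Richardson \cite{Ric} if $p=0$ and to Donkin \cite{Do1}, \cite[Appendix]{XZ} if $p>0$. The hypothesis is vacuous in characteristic zero, but in positive characteristic it excludes most simple modules and most Weyl modules. Our first theorem says exactly how much survives without it.

\begin{thm}\label{T:intro pd}
Assume that $p>0$, and let $l_1$ be the number of simple factors of $G$ isomorphic to $\SL_2$. For every $V$ the three modules are reflexive of rank $\dim V(0)$, and their projective dimensions satisfy
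\[
\max_V\pd\bJ(V)=\max_V\pd\bJ_0(V)=\max(l-2,0),\qquad \max_V\pd\bJ_+(V)=\max(2l-l_1-2,0).
\]
Thus $\bJ(V)$ (resp.\ $\bJ_0(V)$) is free for all $V$ if and only if $l\leq 2$, and $\bJ_+(V)$ is free for all $V$ if and only if $G$ is a product of at most two copies of $\SL_2$.
\end{thm}

The upper bounds are easy. The point is that they are attained for every group and every prime, however large. To see this we use relative transfer ideals of finite $p$-subgroups, an idea taken from the modular invariant theory of finite groups (see \cite{Fl,Ke}, and \cite{BC} for covariants of finite groups). For the Vinberg monoid we combine it with a tensor product theorem for Frobenius twists.

So some hypothesis on $V$ is needed, and our second theorem gives the weakest one. Let $E_\al^{(j)}$ be the divided powers of the root vector $E_\al$, and let $\fil^\al_iV(0)$ be the common kernel on $V(0)$ of the $E_\al^{(j)}$ with $j>i$. Call a basis of $V(0)$ \emph{adapted} if every $\fil_i^\al V(0)$, with $\al$ simple, is spanned by a subset of it. For a set $I$ of simple roots, let $G_I$ be the derived group of the corresponding Levi subgroup, and consider the $G_I$-module $V_I=\bigoplus_{\mu\in\mathbb ZI}V(\mu)$.

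\begin{thm}\label{T:criterion}
For any representation $V$, the following are equivalent.
\begin{enumerate}
\item The modules $\bJ(V)$, $\bJ_0(V)$ and $\bJ_+(V)$ are free, and $\bJ_+(V)\otimes_{\bJ_+}\bJ_0\cong\bJ_0(V)$ by restriction.
\item The module $\bJ_+(V)$ is free.
\item The space $V(0)$ has an adapted basis, and for every pair $I$ of adjacent simple roots, the module $\bJ_+(V_I)$ formed for the rank two group $G_I$ is free.
\end{enumerate}
\end{thm}

The rank two condition is the solvability of finitely many explicit linear equations (Remark~\ref{R:rank two}). Neither half of (3) can be omitted, by Theorem~\ref{T:intro pd} for $\SL_2^3$ and for $\SL_3$. The reduction to rank two is modelled on Horrocks' splitting criterion, in the form given by Yoshinaga and Abe \cite{Yo,AY}. The conditions hold for many representations without a good filtration. For instance, they hold for every simple module whose highest weight has all its $p$-adic digits in the closure of the lowest alcove (Corollary~\ref{C:Steinberg}).

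\medskip
Xiao and Zhu also computed the determinant of the pairing $\bJ(V)\otimes\bJ(V^*)\to\bJ$, assuming that $p\neq2$ and that both $V$ and $V^*$ admit good filtrations \cite[Theorem 1.0.2]{XZ}. Reflexive modules are free in codimension one and $\bJ$ is factorial, so this determinant is defined for every $V$, as an element of $\bJ$ up to $k^\times$. We remove all three assumptions. Let $T$ be a maximal torus.

\begin{thm}\label{T:intro det}
For any $p$ and any $V$, the determinant of the pairing equals
\[
\prod_{\al>0}(e^\al-1)^{\kappa_\al(V)+\kappa_\al(V^*)},\qquad \kappa_\al(V)=\sum_{n\geq1}\rk\Big(\bigoplus_{j\geq n}E_\al^{(j)}:V(0)\to\bigoplus_{j\geq n}V(j\al)\Big),
\]
up to a unit of $k[T]$. If $V$ admits a good filtration, then $\kappa_\al(V)=\sum_{n\geq1}\dim V(n\al)$.
\end{thm}

\medskip
As in \cite{XZ}, conjugation may be twisted by an automorphism $\sigma$ of $G$. We prove Theorems~\ref{T:intro pd} and~\ref{T:intro det} for every $\sigma$ (see Theorems~\ref{T:pd} and~\ref{T:det}). Theorem~\ref{T:criterion} is proved only for $\sigma=\id$, and we do not characterize the $V$ for which $\bJ(V)$ alone is free. The results of \cite{XZ} for good filtrations are used as input.

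In \S\ref{S:codim one} we describe the modules in codimension one and treat Frobenius twists. Projective dimensions are computed in \S\ref{S:pd}, and the determinant in \S\ref{S:det}. Theorem~\ref{T:criterion} is proved in \S\ref{S:free}.

\subsection*{Notations and conventions}
We fix a pinning $(B,T,\{x_\al\}_{\al\in\Delta})$ of $G$. We write $U$ for the unipotent radical of $B$, $\Phi\supset\Phi^+\supset\Delta$ for the roots, positive roots and simple roots, $\omega_\al$ for the fundamental weights, $\preceq$ for the dominance order, $W$ for the Weyl group, and $w_0$ for its longest element. Put $\la^*=-w_0\la$. A lift of $w\in W$ to $G$ is denoted by $\dot w$.

Let $\sigma$ be an automorphism preserving the pinning; any other automorphism reduces to this case by \cite[Remark 4.1.1]{XZ}. The group $G$ acts on itself and on its degenerations by $x\mapsto gx\sigma(g)^{-1}$. From now on $\bJ_*$ and $\bJ_*(V)$, for $*\in\{\emptyset,0,+\}$, refer to this action. Let $r$ be the number of $\sigma$-orbits in $\Delta$. Then $T^\sigma$ and $A=T/(\sigma-1)T$ are tori of dimension $r$. Put $r_V=\dim V^{T^\sigma}$.

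Representations are finite dimensional unless we say otherwise. We call a representation \emph{good} if it is filtered by Schur modules $\mathtt S_\nu$. Tensor products of good representations are good, a quotient of a good representation by a good subrepresentation is good, and good representations have no higher cohomology. Every representation embeds into a good one. All of this follows from \cite[Theorem 3.1.2]{XZ}. Fixed loci are given their reduced structure.

\section{Invariant functions in codimension one}\label{S:codim one}

\subsection{Recollections on the Vinberg monoid}\label{SS:recall}
Let $X=\Spec\bigoplus_\nu \fil_\nu k[G]\,z^\nu$ be the Vinberg monoid, where $\fil_\nu k[G]$ consists of the matrix coefficients of representations with all weights $\preceq\nu$. Its unit group is $G_+=GZ_+$, where the central torus $Z_+\cong T$ has characters $z^\nu$ and defines the grading. Put $d_\al=z^\al$. The map $d=(d_\al):X\to\mathbb A^\Delta$ is flat, with $d^{-1}(1)=G$ and $d^{-1}(0)=\As$, the asymptotic cone.

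We need the standard description of the nondegenerate locus, which is a $Z_+$-torsor over the wonderful compactification (see \cite{Rit}, \cite[\S\S6.1--6.2]{BK}, \cite[\S4]{Wa}). For $I\subset\Delta$, let $P_I\supset B$ and $P_I^-$ be the opposite parabolic subgroups with Levi subgroup $L_I$, and let $U^I$ and $U^{I,-}$ be their unipotent radicals. There is an idempotent $\ep_I\in X$, with $d_\al(\ep_I)=1$ for $\al\in I$ and $d_\al(\ep_I)=0$ otherwise, such that for $g,g'\in G$
\begin{equation}\label{E:stab}
g\ep_I=\ep_Ig'\iff (g,g')\in P_I\times_{L_I}P_I^-.
\end{equation}
Put $X_I=Z_+G\ep_IG$. The union $X^\circ=\bigsqcup_IX_I$ is open in $X$, and the closure of $X_I$ in $X^\circ$ is $\bigsqcup_{K\subset I}X_K$. The formula $zg\ep_Kg'^{-1}\mapsto(gP_I,g'P_I^-)$ defines a morphism from this closure to $G/P_I\times G/P_I^-$. Put $\ep=\ep_\emptyset$, so that $T\ep=Z_+\ep$. A representation $M$ with all weights $\preceq\nu$ extends to $X$, with $Z_+$ acting by $z^\nu$, and then $\ep$ acts as the projection onto $M(\nu)$.

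We use the following results of Xiao and Zhu, which hold in every characteristic.
\begin{itemize}
\item[(a)] The ring $\bJ_+$ is a polynomial ring in the $l$ elements $d_\al$ and $r$ elements $\chi_\mO$. Here $\mO$ runs over the $\sigma$-orbits in $\Delta$, and $\chi_\mO(x)$ is the trace of $x\sigma$ on the Schur module of highest weight $\sum_{\al\in\mO}\omega_\al$. Setting $d=1$ gives $\bJ=k[A]^{W^\sigma}$, and setting $d=0$ gives $\bJ_0$. The quotient map $\pi:X\to\Spec\bJ_+$ is faithfully flat \cite[\S4.2, Corollary 4.3.3]{XZ}.
\item[(b)] For every $V$ we have $\bJ_+(V)\otimes_{\bJ_+}\bJ=\bJ(V)$. For good $V$, the modules $\bJ_*(V)$ are free of rank $r_V$, and $\bJ_+(V)\otimes_{\bJ_+}\bJ_0=\bJ_0(V)$ \cite[Lemma 4.2.1, Theorem 4.3.2]{XZ}.
\item[(c)] Every closed fiber of $G\to\Spec\bJ$ is integral. Its $\sigma$-regular elements, that is, those with $r$-dimensional stabilizer, form one dense orbit \cite[Corollary 5.3.5]{XZ}.
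\item[(d)] For every $V$, evaluation at $\ep$ identifies $\bJ_0(V)$ with the Rees module of a multi-filtration of $V^{T^\sigma}$. In particular, it identifies the fiber of $\bJ_0(V)$ at $\pi(\ep)$ with $V^{T^\sigma}$. If $\sigma=\id$, the component of dominant degree $\nu$ is $\bigcap_{\al\in\Delta}\fil^\al_{\langle\nu,\check\al\rangle}V(0)$, and the $\chi_\al$ act by the inclusions \cite[Proposition 3.4.1 and the proof of Proposition 4.3.5]{XZ}.
\end{itemize}

For a map $\phi:M\to N$ of representations, let $C_*(\phi)$ be the cokernel of $\bJ_*(M)\to\bJ_*(N)$.

\begin{lem}\label{L:syzygy}
\begin{enumerate}
\item Each $\bJ_*(V)$ is the kernel of a map of finite free modules. So it is finite and reflexive, and its projective dimension at a prime of height $h$ is at most $\max(h-2,0)$.
\item Each $C_*(\phi)$ embeds into $C_*(\phi')$ for some map $\phi'$ of good representations.
\item If $C_*(\phi)$ has an associated prime $\fp$ of height $h\geq2$, then $\pd\bJ_*(\ker\phi)\geq h-2$.
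\end{enumerate}
\end{lem}
\begin{proof}
(1) Choose an exact sequence $0\to V\to M\to N$ with $M$ and $N$ good, and use (b).

(2) Embed $M$ into a good $M'$, and embed the pushout $(M'\oplus N)/M$ into a good $N'$. Then $M=M'\times_{N'}N$. By left exactness, $\phi':M'\to N'$ has the required property.

(3) Localize at $\fp$. Both $\bJ_*(M)$ and $\bJ_*(N)$ have depth at least two, so $H^0_\fp(C_*(\phi))\neq0$ embeds into $H^2_\fp(\bJ_*(\ker\phi))$. Now apply the Auslander--Buchsbaum formula.
\end{proof}

\subsection{Values along a divisor}
Let $X_T$ be the closure of $TZ_+$ in $X$. Its coordinate ring is spanned by the $e^\la z^\nu$ with $w\la\preceq\nu$ for all $w\in W$ \cite[\S3.2]{XZ}. Inverting the elements $y_\al=e^{\omega_\al}z^{\omega_\al}$ gives $k[y_\al^{\pm1},d_\al]$, and $\ep$ is the point $y=1$, $d=0$ of this chart. The torus $T^\sigma$ fixes $X_T$ pointwise.

\begin{lem}\label{L:near e}
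For every $V$, the restriction map $\bJ_+(V)\otimes_{\bJ_+}k[X_T]\to V^{T^\sigma}\otimes k[X_T]$ is an isomorphism near $\ep$. The modules $\bJ_*(V)$ have rank $r_V$.
\end{lem}
\begin{proof}
For good $V$ this is a map of free modules, bijective at $\ep$ by (b) and (d). On the chart, $\chi_\mO\equiv\prod_{\al\in\mO}y_\al$ modulo the $d_\al$, so $X_T\to\Spec\bJ_+$ is smooth at $\ep$. Hence both sides, localized at $\ep$, are left exact in $V$. The general case follows from a sequence $0\to V\to M\to N$ with $M$ and $N$ good. This gives the rank of $\bJ_+(V)$. The other two ranks follow from (b), (d) and the action of $Z_+$.
\end{proof}

\begin{prop}\label{P:values}
Let $h\in\bJ_+$ be irreducible, and let $K$ be the fraction field of $\bJ_+/(h)$. The subscheme $D=\{h=0\}$ of $X$ is integral. Elements $f_1,\dots,f_m$ of $\bJ_+(V)$ are linearly independent in $\bJ_+(V)\otimes_{\bJ_+}K$ if and only if $f_1(x),\dots,f_m(x)$ are linearly independent for general $x\in D$. The same holds with $G$ and $\bJ$ in place of $X$ and $\bJ_+$.
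\end{prop}
\begin{proof}
We first show that the fiber of $\pi$ over a general point of $\{h=0\}$ is integral and has a dense orbit. If $h$ is not proportional to any $d_\al$, this follows from (c) and the action of $Z_+$. Otherwise $h$ vanishes at $\pi(\ep)$. Applying (d) to the finite dimensional submodules of the regular representation shows that the scheme-theoretic fiber over $\pi(\ep)$ is $G/T^\sigma$. Consider the points of $X$ where $\pi$ is not smooth or the stabilizer has dimension $>r$. They form a closed $G$-stable set, whose image is therefore closed, and this image misses $\pi(\ep)$. Over its complement, each fiber is smooth of pure dimension $\dim G-r$. All orbits in such a fiber are open, hence closed, and a fiber contains only one closed orbit. This proves the claim.

So the generic fiber of $D\to\Spec\bJ_+/(h)$ is geometrically integral, and $D$ is integral by flatness. An invariant rational function on $D$ is constant on general fibers, so it is algebraic over $K$, and therefore lies in $K$.

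Suppose that the $f_i|_D$ are linearly dependent over $k(D)$. A shortest relation with one coefficient equal to $1$ has $G$-invariant coefficients. Clearing denominators, we get $a_i\in\bJ_+$, not all divisible by $h$, such that $\sum a_if_i$ vanishes on $D$. Then $\sum a_if_i\in h\bJ_+(V)$, so the $f_i$ are dependent in $\bJ_+(V)\otimes K$. The converse is clear. The proof for $G$ is the same and needs only (c).
\end{proof}

\subsection{Frobenius twists}
Let $p>0$, and let $q$ be a power of $p$. The Frobenius twist $N^{(q)}$ of a representation $N$ comes with a $G$-equivariant $q$-semilinear bijection $N\to N^{(q)}$, $v\mapsto v^{[q]}$. Let $F$ be the $q$th power map of $\bJ_+$, which is flat. Then $f\mapsto f^{[q]}$ induces a linear map $F^*\bJ_+(N)\to\bJ_+(N^{(q)})$.

\begin{thm}\label{T:twist}
Assume that no nonzero weight of $T^\sigma$ on $V$ is divisible by $q$, and that one of $\bJ_+(V)$ and $\bJ_+(N)$ is free. Then the natural map
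\[
\bJ_+(V)\otimes_{\bJ_+}F^*\bJ_+(N)\longrightarrow\bJ_+(V\otimes N^{(q)})
\]
is an isomorphism.
\end{thm}
For trivial $V$, this is a version for the monoid of Donkin's description \cite{Do2} of the invariants of Frobenius kernels in $k[G]$.
\begin{proof}
Both sides are reflexive, so we may localize at an irreducible $h$. Let $\{f_i\}$ and $\{g_j\}$ be local bases of $\bJ_+(V)$ and $\bJ_+(N)$. By Proposition~\ref{P:values}, the vectors $f_i(x)\otimes g_j(x)^{[q]}$ are linearly independent at a general point $x$ of $\{h=0\}$. There are $r_Vr_N$ of them, and this number equals $r_{V\otimes N^{(q)}}$ by the assumption on weights. So the $f_i\otimes g_j^{[q]}$ form a local basis of the target.
\end{proof}

\begin{cor}\label{C:Steinberg}
Let $V=V_0\otimes V_1^{(p)}\otimes\dots\otimes V_m^{(p^m)}$ with all $V_i$ good. Assume that for $i<m$, no nonzero weight of $T^\sigma$ on $V_i$ is divisible by $p$. Then $\bJ_+(V)$ and $\bJ(V)$ are free. If $\sigma=\id$, this applies to the simple module of highest weight $\sum p^i\la_i$ whenever the $\la_i$ are dominant and $\langle\la_i+\rho,\check\al\rangle\leq p$ for all $\al\in\Phi^+$.
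\end{cor}
\begin{proof}
The first statement follows by induction on $m$. For the second, use Steinberg's tensor product theorem. The modules $\mathtt S_{\la_i}$ are simple by the linkage principle, and their weights $\mu$ satisfy $|\langle\mu,\check\al\rangle|<p$.
\end{proof}

\section{Projective dimension}\label{S:pd}

In this section $p>0$, and $l_1$ is the number of $\sigma$-stable simple factors of $G$ isomorphic to $\SL_2$.

\subsection{Main result}

\begin{thm}\label{T:pd}
As $V$ runs over all representations of $G$,
\[
\max_V\pd\bJ(V)=\max_V\pd\bJ_0(V)=\max(r-2,0),\qquad \max_V\pd\bJ_+(V)=\max(l+r-l_1-2,0).
\]
\end{thm}

We prove the upper bounds here, and the lower bounds in the next two subsections. For $\bJ(V)$ and $\bJ_0(V)$, they are given by Lemma~\ref{L:syzygy} (1). The Vinberg monoid of $\SL_2$ consists of all $2\times2$ matrices, so adding scalar matrices defines an action of $\mathbb G_a^{l_1}$ on $X$ commuting with $G$. Its orbits in $\Spec\bJ_+$ have dimension $l_1$. The locus where the local projective dimension of $\bJ_+(V)$ is largest is closed and stable under this action, so it contains a prime of height at most $l+r-l_1$. Now apply Lemma~\ref{L:syzygy} (1) at this prime.

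\begin{ex}
Let $G=\SL_p$ with $p\geq3$ and $\sigma=\id$. The module $\bJ(\mathfrak{gl}_p)$ has basis $1,g,\dots,g^{p-1}$ \cite[Lemma 6.3.4]{XZ}. The first element has trace zero, and by Newton's identities the traces of the others generate the maximal ideal $(\chi_\al)_{\al\in\Delta}$. So $\bJ(\mathfrak{sl}_p)$ is a second syzygy of a residue field, and has projective dimension $p-3=l-2$.
\end{ex}

\subsection{Fixed points of unipotent subgroups}

\begin{lem}\label{L:transfer}
Let $Y$ be $G$, $\As$ or $X$, with ring of invariants $\bJ_*$. Let $H\subset U$ be a closed subgroup defined over $\mathbb F_p$, and let $\mathfrak a,\mathfrak b$ be ideals of $\bJ_*$. Let $x$ be a point of $Y^H\cap\{\mathfrak a=0\}$, and assume that $\mathfrak b$ vanishes on a neighborhood of $x$ in this set. Then there are a map $\psi$ of representations and an element $\eta\in C_*(\psi)$ such that
\begin{enumerate}
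\item $\mathfrak b^n\eta\subset\mathfrak aC_*(\psi)$ for some $n$;
\item some $\bJ_*$-linear map from $C_*(\psi)$ to the residue field at $\pi(x)$ is nonzero on $\eta$.
\end{enumerate}
\end{lem}
\begin{proof}
The finite $p$-groups $H(\mathbb F_q)$ form a directed family with dense union. So one of them, say $\Gamma$, has $Y^\Gamma=Y^H$. Put $R=k[Y]$, and let $\mathfrak t\subset R^\Gamma$ be the sum of the images of the transfer maps $R^{\Gamma'}\to R^\Gamma$, over all proper subgroups $\Gamma'$. This ideal vanishes on $Y^\Gamma$, because $p$ divides $[\Gamma:\Gamma']$. It vanishes nowhere else (compare \cite{Fl}). Indeed, if $y$ has stabilizer $\Gamma'\neq\Gamma$, some element of $R^{\Gamma'}$ is $1$ at $y$ and $0$ on the rest of $\Gamma y$, and its transfer is $1$ at $y$.

By taking a norm, choose $f\in R^\Gamma$ with $f(x)\neq0$ such that $\mathfrak bf$ vanishes on $Y^\Gamma\cap\{\mathfrak a=0\}$. The Nullstellensatz on $Y/\Gamma$ gives $\mathfrak b^nf^n\subset\mathfrak t+\mathfrak aR^\Gamma$ for some $n$. Evaluation at $x$ factors through $R^\Gamma/\mathfrak t$ and is nonzero on $f^n$.

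By Frobenius reciprocity $R^{\Gamma'}=(R\otimes k[G/\Gamma'])^G$, and the transfers are induced by a map of $G$-modules $\bigoplus_{\Gamma'} k[G/\Gamma']\to k[G/\Gamma]$. Write it as a directed union of maps $\psi$ between finite dimensional submodules. Then $R^\Gamma/\mathfrak t=\varinjlim C_*(\psi)$. Condition (1) involves finitely many relations, so we may take for $\eta$ a preimage of $f^n$ at a sufficiently large stage.
\end{proof}

For $w\in W$, put
\[
H_w=U\cap\dot wU\dot w^{-1},\qquad x_w=\ep\,\dot w_0\,\sigma(\dot w)^{-1}\in X_\emptyset.
\]
By \eqref{E:stab}, $H_w$ fixes $x_w$. The value $\chi_\mO(x_w)$ is the highest matrix coefficient of $\dot w_0\sigma(\dot w)^{-1}$. Hence $\pi(x_w)=0$ whenever $w_0\sigma(w)^{-1}$ lies in no proper standard parabolic subgroup of $W$. This holds for $w=1$, and for $w=s_\al$ if $\al$ is not an isolated node of the Dynkin diagram. Since $B$ is the only Borel subgroup containing $U$, \eqref{E:stab} also gives
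\begin{equation}\label{E:corner}
X_\emptyset^U=Z_+x_1\subset\pi^{-1}(0).
\end{equation}

\subsubsection{Proof of Theorem~\ref{T:pd} for $\bJ_0$ and $\bJ$}
It is enough to find $H$ and $x\in Y^H$ such that $\pi$ is constant on $Y^H$ near $x$. Indeed, we then apply Lemma~\ref{L:transfer} with $\mathfrak a=0$ and $\mathfrak b$ the maximal ideal of $\pi(x)$. It shows that $\mathfrak b$, which has height $r$, is associated to $C_*(\psi)$, and Lemma~\ref{L:syzygy} (3) concludes.

For $Y=\As$, take $H=U$ and $x=x_1$, and use \eqref{E:corner}.

For $Y=G$, take $H=U^\sigma$ and $x=1$. We show that $\pi(G^H)$ is finite. The reduced group $G^\sigma$ is connected and semisimple, with Borel subgroup $T^\sigma H$ (see \cite[\S8]{St} and \cite[Remark 5.1.2]{XZ}), and it acts on $G$ by ordinary conjugation. Let $g\in G^H$. Embed $G$ equivariantly as a closed subvariety of a representation. The weights of $T^\sigma$ on $H$-fixed vectors are dominant. So the conjugates of $g$ by $2\check\rho(t)$ have a limit $g_0$ as $t\to0$. This limit is fixed by $T^\sigma H$, hence by $G^\sigma$. Thus $\pi(g)=\pi(g_0)\in\pi(C)$, where $C$ is the centralizer of $G^\sigma$. The group $C$ is $\sigma$-stable, and lies in $T$ because it centralizes $2\check\rho$. Its subgroup $C^\sigma$ is central in $G^\sigma$, hence finite. So $(\sigma-1)C$ has finite index in $C$, and the image of $C$ in $A$ is finite. \qed

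\subsection{The case of the Vinberg monoid}
Consider the set of all associated primes of all the modules $C_+(\phi)$, and fix a maximal element $\fp$ of this set. It is homogeneous, so it is contained in the maximal ideal $\fm$ of the origin.

\begin{prop}\label{P:dominant}
Let $H\subset U$ be a closed subgroup defined over $\mathbb F_p$, and let $x\in X^H$ satisfy $\pi(x)=0$. If $b\in\bJ_+$ vanishes on a neighborhood of $x$ in $X^H\cap\{\fp=0\}$, then $b\in\fp$.
\end{prop}
\begin{proof}
By Lemma~\ref{L:syzygy} (2), $\fp$ is the annihilator of an element $\xi\in C_+(\phi)$, where $\phi:M_1\to N_1$ is a map of good representations. Lemma~\ref{L:transfer} gives $\psi:M_2\to N_2$ and $\eta\in C_+(\psi)$ with $b^n\eta\in\fp C_+(\psi)$, together with a linear map $C_+(\psi)\to\bJ_+/\fm$ sending $\eta$ to $1$.

Choose $q$ so large that it divides no nonzero weight of $T^\sigma$ on $M_1\oplus N_1$, and that $\xi\notin F(\fm)C_+(\phi)$. By Theorem~\ref{T:twist} and right exactness of tensor products,
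\[
C_+(\phi)\otimes F^*C_+(\psi)=C_+\Big(\big(M_1\otimes N_2^{(q)}\big)\oplus\big(N_1\otimes M_2^{(q)}\big)\to N_1\otimes N_2^{(q)}\Big).
\]
The element $\xi\otimes F^*\eta$ of this module is nonzero, since it maps to the class of $\xi$ in $C_+(\phi)/F(\fm)C_+(\phi)$. It is killed by $\fp$. It is also killed by $b^{nq}$, because $b^{nq}F^*\eta=F^*(b^n\eta)$ lies in $\fp F^*C_+(\psi)$. So some associated prime of the module contains $\fp$ and $b$. By maximality, $b\in\fp$.
\end{proof}

\begin{prop}\label{P:origin}
Assume that $\sigma$ permutes the simple factors of $G$ transitively, and that $G\neq\SL_2$. Then $\fp=\fm$.
\end{prop}
\begin{proof}
Let $I=\{\al\in\Delta\mid d_\al\notin\fp\}$. Since $X^\circ$ is open, Proposition~\ref{P:dominant} applied to $b=\prod_{\al\in I}d_\al$ shows that
\begin{equation}\label{E:closure}
x_w\text{ lies in the closure of }X_I^{H_w}\text{ whenever }\pi(x_w)=0.
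\end{equation}
We will deduce that $I=\emptyset$. This suffices, since then $\fm$ vanishes near $x_1$ in $X^U\cap\{\fp=0\}$ by \eqref{E:corner}, and so $\fm\subset\fp$ by Proposition~\ref{P:dominant}. There are three cases to exclude.

\emph{Case 1: $\emptyset\neq I\neq\Delta$.} Let $\Phi_I^+$ be the set of positive roots of $L_I$. Suppose that $H_w$ fixes $zg\ep_Ig'^{-1}$. By \eqref{E:stab}, the maps $h\mapsto g^{-1}hg$ and $h\mapsto g'^{-1}\sigma(h)g'$ induce the same homomorphism $H_w\to L_I$. Its image is unipotent. So its kernel
\[
\{h\in H_w\mid h\in gU^Ig^{-1},\ \sigma(h)\in g'U^{I,-}g'^{-1}\}
\]
has codimension at most $|\Phi_I^+|$ in $H_w$. This bound on the displayed subgroup is a closed condition on $(gP_I,g'P_I^-)$. By \eqref{E:closure}, if $\pi(x_w)=0$ it holds for $g=1$ and $g'=\sigma(\dot w)\dot w_0^{-1}$. With $I'=(\sigma^{-1}I)^*$, it then reads
\[
\big|\Phi^+\cap w\Phi^+\cap(\Phi_I^+\cup w\Phi_{I'}^+)\big|\leq|\Phi_I^+|.
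\]
If $I'\neq I$, this fails for $w=1$. Suppose that $I'=I$. Then $I$ is not a union of components of the Dynkin diagram, for otherwise $I^*=I$ and $I$ would be $\sigma$-stable. Choose $\al\notin I$ adjacent to $I$, and take $w=s_\al$. The sets $\Phi_I^+$ and $s_\al\Phi_I^+$ are distinct, and both lie in $\Phi^+\cap w\Phi^+=\Phi^+-\{\al\}$. So the inequality fails again.

\emph{Case 2: $I=\Delta$ and $\sigma\neq\id$.} Here $X_I=G_+$. A point $g\in G_+^U$ satisfies $g^{-1}hg=\sigma(h)$ for all $h\in U$. It normalizes $U$, so it lies in $BZ_+$. Then it normalizes each $U^{\{\al\}}$, whereas $\sigma$ permutes these subgroups nontrivially. So $G_+^U$ is empty, which contradicts \eqref{E:closure} for $w=1$.

\emph{Case 3: $I=\Delta$ and $\sigma=\id$.} Now $G$ is simple of rank at least two. We contradict \eqref{E:closure} by finding $w$ with $\pi(x_w)=0$, and a function $\Theta$ on $X$ that vanishes on the centralizer $G_+^{H_w}$ but not at $x_w$.

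If $G=\SL_3$, let $w$ be the transposition $(12)$, and write $E_{ij}$ for the elementary matrices. The centralizer of $H_w$ in $G$ consists of matrices $c+aE_{13}+bE_{23}$. So $g_{13}(g^{-1})_{23}-g_{23}(g^{-1})_{13}$ vanishes on it. Extend this to a homogeneous function $\Theta$ of degree $\rho$ on $X$. At $x_w$, the matrices $g$ and $g^{-1}$ specialize to nonzero multiples of $E_{13}$ and $E_{23}$, so $\Theta(x_w)\neq0$.

Otherwise we choose $w$ and $\beta\in\Delta$ such that $\beta$ and $\gamma=w\beta^*$ are distinct roots of $H_w$, and $\beta+\gamma$ is not a root.
\begin{itemize}
\item In type $\mathsf A_n$ with $n\geq3$, take $w=1$ and $\beta$ an end node.
\item In type $\mathsf G_2$, with $\beta$ long and $\al$ short, take $w=s_\al s_\beta s_\al$. Then $\gamma=2\beta+3\al$, and $w_0w^{-1}=s_\beta s_\al s_\beta$.
\item In the remaining types, take a long simple root $\beta=\beta^*$, and $w=s_\al$ for a neighbor $\al$ of $\beta$. Then $\gamma$ is long and $\langle\gamma,\check\beta\rangle\geq0$.
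\end{itemize}
In each case $\pi(x_w)=0$. Let $v_+$ be a highest weight vector of $M=\mathtt S_{\omega_\beta}$, and let $\ell\in M^*$ be the dual weight vector. Put $n=\dot w_0\dot w^{-1}$ and $v=n^{-1}v_+$. All weights of $\wedge^2M$ are $\preceq2\omega_\beta-\beta$, and this weight space is spanned by $v_+\wedge E_{-\beta}v_+$. Extend $\wedge^2M$ to $X$ in degree $2\omega_\beta-\beta$, and set
\[
\Theta(x)=\langle\ell\wedge\ell E_\beta,\ x(v\wedge E_\gamma v)\rangle-\langle\ell\wedge\ell E_\gamma,\ x(v\wedge E_\beta v)\rangle.
\]
If $g\in G$ centralizes $H_w$, then $g$, $E_\beta$ and $E_\gamma$ commute pairwise. The first term at $g$ is
\[
\ell(gv)\,\ell(gE_\beta E_\gamma v)-\ell(gE_\beta v)\,\ell(gE_\gamma v),
\]
which is symmetric in $\beta$ and $\gamma$. So $\Theta$ vanishes on $G_+^{H_w}$. Now consider $x_w=\ep n$. Conjugation by $n$ takes $E_\gamma$ to a nonzero multiple of $E_{-\beta}$, and takes $E_\beta$ to a root vector for a different root. Hence the first term of $\Theta(x_w)$ is nonzero and the second is zero.
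\end{proof}

\subsubsection{Proof of Theorem~\ref{T:pd} for $\bJ_+$}
Write $G=\prod G_i$, where $\sigma$ permutes the simple factors of each $G_i$ transitively. Then $X$ and $\bJ_+$ decompose accordingly. For each $i$, choose a prime $\fp_i$ as above, associated to $C_+(\phi_i)$. If $G_i\neq\SL_2$, then $\fp_i$ is maximal by Proposition~\ref{P:origin}. If $G_i=\SL_2$, then $\chi^2-4d$ vanishes on all $U$-fixed matrices, so $\fp_i\neq0$ by Proposition~\ref{P:dominant}. Since $\bJ_+(-)$ commutes with exterior tensor products, the tensor product over $k$ of the $C_+(\phi_i)$ is again of the form $C_+(\phi)$. The $\fp_i$ generate an associated prime of it, of height at least $l+r-l_1$. Apply Lemma~\ref{L:syzygy} (3). \qed

\section{The determinant of the pairing}\label{S:det}

In this section $p$ and $\sigma$ are arbitrary.

\subsection{Main result}
We recall some facts from \cite[\S5.1]{XZ}. Let $\mO$ run over the $\sigma$-orbits in $\Phi^+$ that are $W^\sigma$-conjugate to orbits of simple roots. The sums $\al_\mO=\sum_{\gamma\in\mO}\gamma$ are the positive roots of a reduced root system in the character group of $A$. The subgroup generated by the root groups $U_\gamma$, $\gamma\in\mO$, is a product $U_1\times\dots\times U_m$ whose factors are permuted cyclically by $\sigma$. There are two possibilities, in which $\al$ denotes a root in $\mO$.
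\begin{itemize}
\item Type $\mathsf A$. Here $U_1=U_\al$, and $\sigma^m$ acts trivially on it.
\item Type $\mathsf{BC}$. Here $U_1$ is the group of matrices $[a,b,c]=\Big(\begin{smallmatrix}1&a&c\\&1&b\\&&1\end{smallmatrix}\Big)$, with $x_\al(a)=[a,0,0]$ and $\sigma^m[a,b,c]=[b,a,ab-c]$. We write $\mO^+$ for the orbit of the root $\al+\sigma^m\al$.
\end{itemize}
Let $\tau$ be a variable. Define $u_1\in U_1(k(\tau))$ in the two cases by
\[
u_1=x_\al\Big(\frac1{1-\tau}\Big),\qquad u_1=\Big[\frac1{1-\tau},\ \frac1{1-\tau},\ \frac1{(1-\tau)^2(1+\tau)}\Big],
\]
and put $u_\mO=u_1\sigma(u_1)\cdots\sigma^{m-1}(u_1)$. Consider the lattice
\[
\Lambda_\mO(V)=\{v\in V^{T^\sigma}[\tau]\mid u_\mO v\in V[\tau]\},
\]
and let $\delta_{\mO,V}\in k[\tau]$ be the monic determinant of its inclusion into $V^{T^\sigma}[\tau]$. It is a power of $\tau-1$ in type $\mathsf A$, and a product of powers of $\tau-1$ and $\tau+1$ in type $\mathsf{BC}$.

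In type $\mathsf A$, define operators $E^{(j)}_\mO$ on $V$ by $\prod_{i=0}^{m-1}\sigma^i(x_\al(a))=\sum_ja^jE_\mO^{(j)}$. For any $\sigma$-orbit $\mO'$ of roots, let $\zeta_{\mO'}=\sum_{n\geq1}\dim V|_{T^\sigma}(n\gamma)$, where $\gamma\in\mO'$.

\begin{thm}\label{T:det}
Let $V$ be any representation.
\begin{enumerate}
\item Up to a unit of $k[A]$, the determinant of $\bJ(V)\otimes\bJ(V^*)\to\bJ$ is
\[
\prod_\mO\delta_{\mO,V}(e^{\al_\mO})\,\delta_{\mO,V^*}(e^{\al_\mO}).
\]
\item In type $\mathsf A$, the degree of $\delta_{\mO,V}$ is $\sum_{n\geq1}\rk\big(\bigoplus_{j\geq n}E_\mO^{(j)}|_{V^{T^\sigma}}\big)$.
\item If $V$ is good, then $\delta_{\mO,V}=(\tau-1)^{\zeta_\mO}$ in type $\mathsf A$, and $\delta_{\mO,V}=(\tau-1)^{\zeta_\mO}(\tau+1)^{\zeta_{\mO^+}}$ in type $\mathsf{BC}$.
\end{enumerate}
\end{thm}

The $W^\sigma$-invariant units of $k[A]$ are constant, so (1) gives the determinant up to $k^\times$. Parts (1) and (3) show that \cite[Theorem 6.1.2]{XZ} remains true in characteristic two. For $\sigma=\id$ we obtain Theorem~\ref{T:intro det}.

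\begin{rmk}
The pairing $\bJ_+(V)\otimes\bJ_+(V^*)\to\bJ_+$ is perfect at $\pi(\ep)$ by Lemma~\ref{L:near e}. So its determinant is the homogeneous extension of the above one that is divisible by no $d_\al$.
\end{rmk}

\begin{ex}
Let $G=\SL_2$, $p=2$ and $V=\mathfrak{sl}_2$. Then $\kappa_\al(V)=0$ and $\kappa_\al(V^*)=1$, so the determinant is the trace function. The formula for good representations would give its square.
\end{ex}

\subsection{Proof of Theorem~\ref{T:det}}
Say that a prime divisor $D\subset A$ \emph{belongs to} $\mO$ if $e^{\al_\mO}=1$ on $D$, or if $\mO$ is of type $\mathsf{BC}$ and $e^{\al_\mO}=-1$ on $D$. Since the $\al_\mO$ are pairwise non-proportional, $D$ belongs to at most one $\mO$. If it belongs to $\mO$, let $T'$ be the largest subtorus of $T$ killed by the roots in $\mO-\{\al\}$. These roots span no nonzero $\sigma$-invariant vector, so $T'\to A$ is surjective. If $D$ belongs to no orbit, let $T'=T$. Let $\fo$ be the local ring of $T'$ at a component of the preimage of $D$. It is a discrete valuation ring.

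\begin{prop}\label{P:lattice}
If $D$ belongs to $\mO$, the image of the restriction map $\bJ(V)\otimes_\bJ\fo\to V^{T^\sigma}\otimes\fo$ is $\Lambda_\mO(V)\otimes_{k[\tau]}\fo$, where $\tau=e^{\al_\mO}$. If $D$ belongs to no orbit, the map is surjective.
\end{prop}
\begin{proof}
Let $t\in T'(\fo)$ be the tautological point, and let $t_0$ be a general closed point of the chosen component. Choose $f_i\in\bJ(V)$ forming a basis at the height one prime below $D$. By Proposition~\ref{P:values} and (c), their values are linearly independent at every $\sigma$-regular element over $\pi(t_0)$. If $D$ belongs to no orbit, then $t_0$ is $\sigma$-regular \cite[Lemma 5.2.11]{XZ}, and we are done.

Suppose that $D$ belongs to $\mO$. We claim that
\begin{equation}\label{E:conjugate}
u_\mO\,t\,\sigma(u_\mO)^{-1}=x_\al(1)\,t.
\end{equation}
Since $t$ centralizes $U_2,\dots,U_m$, this amounts to $u_1=x_\al(1)\cdot t\sigma^m(u_1)t^{-1}$. Note that $\al(t)=\tau$. Put $a=(1-\tau)^{-1}$ and $c=a^2/(1+\tau)$. In type $\mathsf A$ the identity reads $a=1+\tau a$. In type $\mathsf{BC}$ it reads
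\[
[a,a,c]=[1,0,0]\cdot[\tau a,a,\tau(a^2-c)]=[1+\tau a,\ a,\ \tau^2c+a].
\]
Both are true.

Next, $x_\al(1)t_0$ is $\sigma$-regular. By \cite[Proposition 5.2.4, Lemmas 5.2.7--5.2.9]{XZ}, there is a root subsystem attached to $t_0$ with the following property: $ut_0$ is $\sigma$-regular if $u$ is a product of nontrivial root elements, one from each $\sigma$-orbit of its simple roots. If $\tau(t_0)=1$, the set of simple roots of this subsystem is $\mO$, and the claim follows. If $\tau(t_0)=-1\neq1$, it is $\mO^+$. In that case the same computation, with $[\frac12,\frac12,0]$ in place of $u_1$, shows that $x_\al(1)t_0$ is $\sigma$-conjugate to $[0,0,\frac14]\,t_0$, which is $\sigma$-regular.

It follows that the vectors $f_i(x_\al(1)t)$ span a direct summand of $V\otimes\fo$ of rank $r_V$. By \eqref{E:conjugate} they equal $u_\mO f_i(t)$. So the span of the $f_i(t)$ is the set of $v\in V^{T^\sigma}\otimes\fo$ with $u_\mO v\in V\otimes\fo$. As $\fo$ is flat over $k[\tau]$, this set is $\Lambda_\mO(V)\otimes\fo$.
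\end{proof}

The pairing between $V^{T^\sigma}$ and $(V^*)^{T^\sigma}$ is perfect. So the proposition, applied to $V$ and $V^*$, shows that the two sides of Theorem~\ref{T:det} (1) have the same order along every $D$. This proves (1).

For (2), the operators $E_\mO^{(j)}$ send $V^{T^\sigma}$ to distinct weight spaces of $T^\sigma$. Hence $\sum_i(\tau-1)^iv_i$ lies in $\Lambda_\mO(V)$ if and only if $E_\mO^{(j)}v_i=0$ for all $j>i$. Summing the codimensions of these conditions gives (2).

For (3), and for later use, suppose that $\bJ_+(V)$ has a homogeneous basis $\{f_i\}$ of degrees $\nu_i$. Put $\nu=\sum\nu_i$, and let $\theta\in k[T]$ be the determinant of the $f_i|_T$ with respect to a basis of $V^{T^\sigma}$.

\begin{lem}\label{L:theta}
Up to a unit, $\theta=\prod_\mO\delta_{\mO,V}(e^{\al_\mO})$. The set of characters occurring in $\theta$ is $W^\sigma$-stable, and $\nu$ is its greatest element for $\preceq$.
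\end{lem}
\begin{proof}
The function $\theta$ is semi-invariant under twisted conjugation by $T$ and by lifts of elements of $W^\sigma$. So it is a unit times an element of $k[A]$, and its set of characters is $W^\sigma$-stable. Its divisor is given by Proposition~\ref{P:lattice}. Finally, $\theta z^\nu$ lies in $k[X_T]$, and it is nonzero at $\ep$ by Lemma~\ref{L:near e}.
\end{proof}

Now let $V$ be good. If $p\neq2$, \cite[Proposition 6.1.4]{XZ} says that the restriction map to $T$ has colength $\zeta_\mO$ along $e^{\al_\mO}=1$, and in type $\mathsf{BC}$ colength $\zeta_{\mO^+}$ along $e^{\al_\mO}=-1$. By Proposition~\ref{P:lattice}, this is (3).

If $p=2$, then $\delta_{\mO,V}$ is a power of $\tau-1=\tau+1$, and only its degree is in question. Let $\check\mu$ be a $\sigma$-invariant real coweight. The width of the Newton polytope of $\theta$ in the direction $\check\mu$ is
\[
\sum_\mO\deg\delta_{\mO,V}\cdot|\langle\al_\mO,\check\mu\rangle|.
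\]
Each of $\pm\check\mu$ is $W^\sigma$-conjugate to a dominant coweight, so by Lemma~\ref{L:theta} this width is determined by $\nu$. The functions $|\langle\al_\mO,\cdot\rangle|$ are linearly independent, so $\nu$ determines every $\deg\delta_{\mO,V}$. In turn, the $\nu_i$ are determined by the Hilbert series of $\bJ_0(V)$. Its coefficients are dimensions of spaces $(\mathtt S_{\la}\otimes\mathtt S_{\la'}\otimes V)^G$. As the tensor product is good, they depend only on the character of $V$, and not on $p$. Comparing with a direct sum of Schur modules in characteristic three with the same character gives (3). \qed

\section{Freeness}\label{S:free}

In this section $\sigma=\id$, and we prove Theorem~\ref{T:criterion}. Let $Y_0=\Spec k[y_\al]$ be the closure of $Z_+\ep$ in $X_T$. The map $\pi$ identifies it with $\Spec\bJ_0$, and by (d) restriction embeds $\bJ_0(V)$ into $V(0)\otimes k[Y_0]$ as a Rees module. Homogeneous elements $v_iy^{\nu_i}$ form a basis of this module exactly when the $v_i$ form a basis of $V(0)$ and
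\begin{equation}\label{E:adapted}
\fil^\al_jV(0)=\operatorname{span}\{v_i\mid\langle\nu_i,\check\al\rangle\leq j\}\qquad(\al\in\Delta,\ j\geq0).
\end{equation}
So $\bJ_0(V)$ is free if and only if $V(0)$ has an adapted basis (compare \cite{Kl} and \cite[\S2]{XZ}).

\subsection{Restriction to the closure of the torus}

\begin{lem}\label{L:specialize}
If $\bJ_+(V)$ is free, then $\bJ_+(V)\otimes_{\bJ_+}\bJ_0\to\bJ_0(V)$ is an isomorphism.
\end{lem}
\begin{proof}
Use the notation of Lemma~\ref{L:theta}. By Lemma~\ref{L:near e}, the $v_i=f_i(\ep)$ form a basis of $V(0)$. By (d), the $\nu_i$ are dominant and the inclusion $\supset$ holds in \eqref{E:adapted}. The Newton polytope of $\theta$ is $W$-stable and symmetric about $\nu-\frac12\sum_{\gamma>0}\kappa_\gamma(V)\gamma$, so this point is $0$. Since $\kappa_\gamma(V)$ depends only on the $W$-orbit of $\gamma$, we get $\langle\nu,\check\al\rangle=\kappa_\al(V)$ for $\al\in\Delta$. This says that
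\[
\sum_{j\geq0}\#\{i\mid\langle\nu_i,\check\al\rangle>j\}=\sum_{j\geq0}\codim\fil_j^\al V(0).
\]
Hence equality holds in \eqref{E:adapted}.
\end{proof}

Let $\mM(V)$ be the set of $f\in V(0)\otimes k[X_T]$ such that $E_\gamma^{(j)}f$ is divisible by $(e^\gamma-1)^j$ on $TZ_+$, for all $\gamma\in\Phi^+$ and all $j$. In characteristic zero, such divisibility conditions appear in the restriction theorems of Khoroshkin--Nazarov--Vinberg \cite{KNV} and Balagovi\'c \cite{Ba}.

\begin{lem}\label{L:toric}
Restriction gives $\bJ_+(V)\otimes_{\bJ_+}k[X_T]\cong\mM(V)$.
\end{lem}
\begin{proof}
The normal toric ring $k[X_T]$ is Cohen--Macaulay, and it is finite over $\bJ_+=k[X_T]^W$ \cite[Proposition 4.2.3]{XZ}. So it is free over $\bJ_+$. Both sides are therefore reflexive submodules of $V(0)\otimes k[X_T]$, and it suffices to compare them in codimension one. They agree on $TZ_+$, by Proposition~\ref{P:lattice} and faithfully flat pullback to $T\times Z_+$. Every boundary divisor is a $W$-translate of one through $\ep$. At its generic point both sides are the whole module, by Lemma~\ref{L:near e}.
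\end{proof}

For $I\subset\Delta$, let $b_I\in Y_0$ be the point with $y_\al=0$ for $\al\in I$ and $y_\al=1$ otherwise.

\begin{lem}\label{L:Levi}
If $\bJ_+(V)$ is free, so is $\bJ_+(V_I)$. If $\bJ_+(V_I)$ is free, then $\bJ_+(V)\to\bJ_0(V)$ is surjective at $b_I$.
\end{lem}
\begin{proof}
Let $T_I=T\cap G_I$, and let $W_I$ be the Weyl group of $G_I$. Invert the $y_\al$ with $\al\notin I$ in $k[X_T]$. The resulting ring is spanned by the $e^\la z^\nu$ with $w\la\preceq\nu$ for all $w\in W_I$. Indeed, both rings are $W_I$-stable, and a weight that is dominant for $I$ becomes dominant after adding a large multiple of $\sum_{\al\notin I}\omega_\al$.

Write $\nu-\la=\sum n_\al\al$. Put $\la_I=\la|_{T_I}$ and $\nu_I=\la_I+\sum_{\al\in I}n_\al\al|_{T_I}$. The exponents $(\langle\nu,\check\al\rangle)_{\al\notin I}$, $(n_\al)_{\al\notin I}$ and $(\la_I,\nu_I)$ identify our open subset of $X_T$ with
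\[
\mathbb G_m^{\Delta-I}\times\mathbb A^{\Delta-I}\times X_{T_I}.
\]
The point $b_I$ lies over the vertex of $X_{T_I}$. The functions $y_\al$ with $\al\in I$, and $e^\gamma$ with $\gamma\in\Phi_I^+$, are pulled back from their namesakes for $G_I$. For any other $\gamma\in\Phi^+$, the function $e^{-\gamma}$ is regular on this open subset and vanishes on $Y_0$, so $\gamma$ imposes no condition near $b_I$. Since $V_I(0)=V(0)$, we conclude that near $b_I$ the module $\mM(V)$ is the pullback of $\mM(V_I)$.

If $\bJ_+(V)$ is free, then by Lemma~\ref{L:toric} and faithful flatness, $\bJ_+(V_I)$ is free at the origin. Being graded, it is free.

Suppose that $\bJ_+(V_I)$ is free. By Lemma~\ref{L:toric}, $\bJ_+(V)$ and $\mM(V)$ have the same image in $V(0)\otimes k[Y_0]$. By Lemma~\ref{L:specialize} for $G_I$, this image is generated near $b_I$ by the Rees module of the filtrations $\fil^\al$ with $\al\in I$. The same is true of $\bJ_0(V)$, since the other $y_\al$ are invertible at $b_I$.
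\end{proof}

\subsection{Lifting a basis from the asymptotic cone}
The next argument is a form of the one in \cite{Yo,AY}.

\begin{prop}\label{P:Horrocks}
Assume that $\bJ_0(V)$ is free, and that the cokernel of $\bJ_+(V)\to\bJ_0(V)$ vanishes at all primes of $\bJ_0$ of height at most two. Then $\bJ_+(V)$ is free.
\end{prop}
\begin{proof}
Number the $d_\al$ as $d_1,\dots,d_l$. Put
\[
R_j=k[X]/(d_1,\dots,d_j),\qquad S_j=\bJ_+/(d_1,\dots,d_j),\qquad M_j=(R_j\otimes V)^G.
\]
The graded pieces of $k[X]$ are good \cite[\S\S3.1--3.2]{XZ}, and the $d_j$ form a regular sequence. So the graded pieces of every $R_j$ are good. For good $V'$, it follows that $(R_j\otimes V')^G=\bJ_+(V')\otimes S_j$. Hence, as in Lemma~\ref{L:syzygy}, $M_j$ is the kernel of a map of finite free $S_j$-modules.

We show by descending induction that $M_j$ is free and that $M_j\otimes_{S_j}\bJ_0=M_l$. This holds for $j=l$. Assume it for some $j>0$. The module $\overline M=M_{j-1}/d_jM_{j-1}$ embeds into $M_j$; let $Q$ be the quotient. Then $Q\otimes\bJ_0$ is a quotient of the cokernel in the statement. As $Q$ is graded, every prime of $S_j$ in its support has height at least three.

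Suppose that $Q\neq0$. Localize at a minimal prime of its support, and take local cohomology there. Since $M_j$ is free, $H^1(\overline M)=Q$ and $H^2(\overline M)=0$. We get an exact sequence
\[
0=H^1(M_{j-1})\to Q\to H^2(M_{j-1})\xrightarrow{\ d_j\ }H^2(M_{j-1})\to0.
\]
Now $H^2(M_{j-1})$ has finite length, because it is $H^0$ of the cokernel of a map of finite free modules. So the surjection $d_j$ is injective, and $Q=0$ locally, a contradiction. Thus $\overline M=M_j$, and $M_{j-1}$ is free by the graded Nakayama lemma.
\end{proof}

\subsubsection{Proof of Theorem~\ref{T:criterion}}
Statements (1) and (2) are equivalent by (b) and Lemma~\ref{L:specialize}. They imply (3), by \eqref{E:adapted} and Lemma~\ref{L:Levi}.

Assume (3). Then $\bJ_0(V)$ is free. If $|I|\leq2$ and $I$ is not an adjacent pair, then $G_I=\SL_2^{|I|}$, and $\bJ_+(V_I)$ is free by Theorem~\ref{T:pd} (or by (b) if $p=0$). By Lemma~\ref{L:Levi}, the support of the cokernel of $\bJ_+(V)\to\bJ_0(V)$ therefore contains no $b_I$ with $|I|\leq2$. This support is stable under $Z_+$, so it is a union of coordinate subspaces of codimension at least three. Proposition~\ref{P:Horrocks} gives (2). \qed

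\begin{rmk}\label{R:rank two}
If $l=2$, then $\bJ_0(V)$ is always free, say with basis $v_iy^{\nu_i}$. By Lemma~\ref{L:specialize} and Proposition~\ref{P:Horrocks}, $\bJ_+(V)$ is free if and only if these elements lift to it. By Lemma~\ref{L:toric}, this means that for each $i$ there is a $V(0)$-valued Laurent polynomial $f$ on $T$ with three properties: it is supported on the weights of $\mathtt S_{\nu_i}$, its coefficient at $e^{\nu_i}$ is $v_i$, and $(e^\gamma-1)^j$ divides $E_\gamma^{(j)}f$ for all $\gamma\in\Phi^+$ and all $j$. This is a finite system of linear equations.
\end{rmk}

\end{document}
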